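\documentclass[10pt, a4paper]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newtheorem{fact}{Fact}

\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}

\subjclass[2020]{Primary 14H50, secondary 14H30, 14N05}
\keywords{Plane curve, tangent line, monodromy, uniform position}
\title{Tangent Lines of Smooth Plane Curves and the Uniform Position Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the $d-2$ points in which a smooth complex plane curve of degree $d$ is met again by its general tangent line. For every smooth curve we prove that the monodromy permutes these points transitively, that is, the tangential correspondence is irreducible. For every smooth curve with $d\geq 13$ we prove that the monodromy group is symmetric or alternating, so that the points are in uniform position.
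\end{abstract}
\maketitle

\section{Introduction}
The Uniform Position Property of an irreducible complex projective curve says that two sets of $k$ points in a general hyperplane section cannot be told apart by any algebraic condition. It follows from the theorem of Harris \cite{Ha} that the monodromy group of the section is the full symmetric group. No such conclusion is guaranteed when the hyperplane is confined to a proper subvariety of the dual space. For plane curves, the case of a pencil of lines has been studied in \cite{Cu}, \cite{MY} and \cite{PS}: all but finitely many pencils have symmetric monodromy, and exceptions occur even for smooth curves. The case of tangent lines goes back to Terracini \cite{Te}, who asked whether the general tangent line of a space curve can meet the curve again. For smooth curves this was excluded by Kaji \cite{Ka}, see also Bolognesi and Pirola \cite{BP}.

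The general tangent line of a smooth plane curve of degree $d$ always has $d-2$ residual points of intersection, and the plane counterpart of Terracini's question is whether some of them can be singled out algeb\-ra\-i\-cally. This is measured by their monodromy group $G\subseteq S_{d-2}$. For a general curve it is easy to see that $G=S_{d-2}$ (Remark \ref{rmk:general}), while for the singular curve $y=x^d$ the group is trivial. A special smooth curve may have hyperflexes and many lines with several points of tangency, and then the usual argument with transpositions breaks down. We know of no earlier result on $G$ that is valid for all smooth curves.

Our first main result, Theorem \ref{thm:trans}, is that $G$ is transitive for every smooth plane curve. In other words, the tangential correspondence of a smooth plane curve is always irreducible.

Our second main result, Theorem \ref{thm:main}, is that $G$ contains the alternating group for every smooth plane curve of degree $d\geq 13$. This gives the Uniform Position Property for tangent lines, stated in Corollary \ref{cor:upp}.

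The result is not complete in two respects. For $6\leq d\leq 12$ we obtain only transitivity, and we do not decide whether the alternating group ever occurs.

The material is arranged as follows. In Section \ref{sec:setup} we represent the residual points by differential forms and compute the orders of their differences. In Section \ref{sec:trans} we add up these orders and obtain transitivity. Section \ref{sec:arith} contains an arithmetic lemma on a polynomial attached to a flex, which is used in Section \ref{sec:blocks} to prove that $G$ is primitive. In Section \ref{sec:main} we apply an orbifold Miyaoka--Yau inequality to the dual curve, find an element of $G$ that moves at most six points, and conclude.

\section{General setup}\label{sec:setup}
\subsection*{Notations}
Let $C\subset\PP^2$ be a smooth complex curve of degree $d\geq4$, and set $n=d-2$. For $p\in C$ we write $T_p$ for the tangent line and $e_p\geq2$ for its order of contact at $p$. A \emph{flex} is a point with $e_p\geq3$. For general $p$ one has
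$$T_p\cdot C=2p+q_1+\cdots+q_n,$$
with $p,q_1,\ldots,q_n$ distinct.

\begin{definition}
The \emph{tangential correspondence} $\Gamma\subset C\times C$ is the closure of the set of pairs $(p,q_i)$ with $p$ general. We denote by $G\subseteq S_n$ the monodromy group of the first projection $\Gamma\to C$.
\end{definition}

We will need the following classical formulas.

\begin{prop}\label{prop:plucker}
Let $C^\ast$ be the dual curve of $C$. For a line $L\in C^\ast$, let $\nu_L$ and $\mu_L$ be the multiplicity and the Milnor number of $C^\ast$ at $L$.
\begin{enumerate}
\item $\deg K_C=d(d-3)$ and $\sum_p(e_p-2)=3dn$.
\item $C^\ast$ is birational to $C$, it has degree $\delta=d(d-1)$, and $\nu_L=\sum_{T_p=L}(e_p-1)\leq d-1$.
\item $\sum_L\nu_L(\nu_L-1)\leq\delta(\delta-3)-d(d-3)$, by the genus formula.
\item $\sum_L(\mu_L+\nu_L-1)=\delta(\delta-1)-d$, by the class formula and biduality.
\end{enumerate}
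\end{prop}

\subsection{The residual points as differential forms}
Let $D\to C$ be the smooth Galois closure of $\Gamma\to C$. Its group is $G$, and the $q_i$ become morphisms $D\to C$ permuted by $G$. Let $P\in D$ lie over $p$, and let $t$ be a local parameter of $C$ at $p$. We write $v_P$ for the valuation at $P$, normalized by $v_P(t)=1$. The completion of $\C(D)$ at $P$ is a field of Puiseux series in $t$. Its Galois group over $\C((t))$ is the stabilizer of $P$ in $G$, and we fix a generator $\gamma_P$ of this cyclic group.

A \emph{form of weight $k$} is an expression $h\,(dt)^k$ with $h\in\C(D)$, and its valuation at $P$ is $v_P(h)$. A non-zero $G$-invariant form $\Theta$ of weight $k$ is a rational section of $K_C^{\otimes k}$. Its valuation then depends only on $p$, and
\begin{equation}\label{eq:degree}
\sum_{p\in C}v_p(\Theta)=k\,d(d-3).
\end{equation}

Choose a lift $x\in\C(C)^3$ of the inclusion $C\subset\PP^2$. Since $q_i$ lies on $T_p$ and differs from $p$, there is a unique form $\omega_i$ of weight $1$ such that
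$$q_i=[\,dx+\omega_i\,x\,].$$
Replacing $x$ by $hx$ replaces every $\omega_i$ by $\omega_i-dh/h$. Hence any expression in the $\omega_i$ that is unchanged by a common translation can be computed with any lift. This is a version of Kaji's description \cite{Ka} of points on tangent lines as splittings of the bundle of principal parts.

For $P\in D$ over $p$, we call an index $i$ \emph{polar} at $P$ if $q_i(P)=p$. The other indices are divided into \emph{clusters} according to the point $q_i(P)$. Thus there are $e_p-2$ polar indices, and the size of a cluster is the intersection multiplicity of $T_p$ and $C$ at the corresponding point. For $e\geq2$ we set
$$R_e(y)=\binom e2^{-1}\sum_{k=2}^e\binom ek y^{e-k}.$$
This polynomial is monic of degree $e-2$. Its roots are non-zero and their sum is $-(e-2)/3$. Up to a change of variable it also appears in the local computations of \cite{Ka} and \cite{BP}.

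\begin{lm}\label{lm:local}
Let $P\in D$ lie over $p$, and set $e=e_p$. For a suitable lift $x$ and local parameter $t$, the functions $w_i=\omega_i/dt$ have the following properties.
\begin{enumerate}
\item If $i$ is not polar, then $w_i$ is regular at $P$. As $i$ runs over the polar indices, the values of $tw_i$ at $P$ run over the roots of $R_e$, which are simple.
\item For $i\neq j$ one has
$$v_P(\omega_i-\omega_j)=\begin{cases}-1&\text{if $i$ or $j$ is polar,}\\ (e-1)/|c|&\text{if $i$ and $j$ belong to the same cluster $c$,}\\ 0&\text{otherwise.}\end{cases}$$
\item If $e=2$, the clusters are the orbits of $\gamma_P$.
\end{enumerate}
\end{lm}

\begin{proof}
Choose affine coordinates $(X,Y)$ such that $p=(0,0)$, $T_p=\{Y=0\}$, and the line at infinity misses $T_p\cap C$. Near $p$ the curve is a graph $Y=\phi(X)$, with $\phi$ of order $e$. Take $t=X$ and $x=(1,t,\phi(t))$. If $X_i$ is the abscissa of $q_i$, then $w_i=1/(X_i-t)$.

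The polar indices correspond to the small solutions $X\neq t$ of
$$\phi(X)-\phi(t)-\phi'(t)(X-t)=0.$$
Put $X=\zeta t$ and divide by $t^e(\zeta-1)^2$. At $t=0$ the equation becomes
$$\frac{\zeta^e-1-e(\zeta-1)}{(\zeta-1)^2}=0.$$
A multiple root of the numerator satisfies $\zeta^{e-1}=1$, and hence $\zeta=1$, which is a root of multiplicity exactly two. So there are $e-2$ simple solutions $\zeta\neq1$, and the implicit function theorem applies to each of them. The numbers $1/(\zeta-1)$ are the roots of $R_e$.

Now let $c$ be the cluster of a point $(a,0)$, with $a\neq0$. For $i\in c$ the function $w_i$ takes the value $1/a$ at $P$, so that distinct clusters give distinct values. If $|c|\geq2$, then near $(a,0)$ the curve is a graph $Y=\chi(X-a)$ with $\chi$ of order $|c|$. The $X_i$ with $i\in c$ are the solutions near $a$ of
$$\chi(X-a)=\phi(t)+\phi'(t)(X-t)=t^{e-1}\cdot(\text{unit}).$$
They are Puiseux series $a+\lambda\,\eta\,t^{(e-1)/|c|}+\cdots$, where $\lambda\neq0$ and $\eta$ runs over the $|c|$-th roots of unity. For $e=2$ they form a single Galois orbit. All the statements follow.
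\end{proof}

\begin{rmk}\label{rmk:general}
On a general curve, a flex tangent is tangent at one point only and no line is tangent at three points. The form $\omega_i-\omega_j$ is a rational section of a line bundle of positive degree, so it has a zero $P$. By Lemma \ref{lm:local}, $\gamma_P$ is then the transposition $(i\,j)$. Hence $G=S_n$ for a general curve.
\end{rmk}

\section{Irreducibility of the tangential correspondence}\label{sec:trans}
The idea is that, by (\ref{eq:degree}), two residual points must collide often, while points in different orbits can collide only over the flexes.

\begin{thm}\label{thm:trans}
For every smooth plane curve of degree $d\geq4$ the group $G$ is transitive. Equivalently, $\Gamma$ is irreducible.
\end{thm}

\begin{proof}
Suppose that $\{1,\ldots,n\}$ is the disjoint union of two non-empty $G$-invariant sets $A$ and $B$, of sizes $a$ and $b$. Then
$$\Theta=\prod_{i\in A,\ j\in B}(\omega_i-\omega_j)$$
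is an invariant form of weight $ab$. If $e_p=2$, every cluster is contained in $A$ or in $B$ by Lemma \ref{lm:local} (3), so $v_p(\Theta)=0$.

Let $p$ be a flex, $e=e_p$, and let $a'$ and $b'$ be the numbers of non-polar indices in $A$ and $B$. Thus $a'+b'=d-e$. Set $h(\alpha,\beta)=\alpha\beta/(\alpha+\beta)$ and $h(0,0)=0$. The function $h$ is concave and homogeneous of degree one on the positive quadrant, and therefore superadditive. By Lemma \ref{lm:local} (2),
\begin{align*}
v_p(\Theta)&=-(ab-a'b')+(e-1)\sum_c h(|c\cap A|,|c\cap B|)\\
&\leq -ab+(d-e)\,h(a',b')+(e-1)\,h(a',b')\\
&=(d-1)\,h(a',b')-ab.
\end{align*}
Since $a'\leq a$ and $b'\leq b$, with at least one strict inequality, we have $h(a',b')<h(a,b)=ab/n$. Hence $v_p(\Theta)<ab/n$. There are at most $3dn$ flexes, so (\ref{eq:degree}) gives $ab\,d(d-3)<3d\,ab$, that is, $d\leq5$.

If $d=4$, then $a'+b'\leq1$ and $h(a',b')=0$. If $d=5$, then $ab=2$, $a'+b'\leq2$ and $h(a',b')\leq1/2$. In both cases $v_p(\Theta)\leq0$ for every $p$, which contradicts (\ref{eq:degree}).
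\end{proof}

\section{An arithmetic lemma}\label{sec:arith}
We now show that the polynomials $y^rR_e(y)$ do not admit certain decompositions. We use Newton polygons at the primes dividing $e(e-1)$. This device was used in \cite{BFLT} to study the irreducibility of closely related polynomials, a property that we do not need.

\begin{lm}\label{lm:arith}
Let $e\geq3$ and $r\geq0$, with $n=r+e-2\geq11$. Then there is no factorization
$$y^rR_e(y)=\prod_{i=1}^m\bigl(Q(y)-c_i\bigr)$$
with $m\geq2$, $c_i\in\C$, and $Q\in\C[y]$ monic of degree $b$, where $b\geq2$ and $b>r$.
\end{lm}

\begin{proof}
Suppose that there is one. We may assume $Q(0)=0$, so that all coefficients are algebraic. We call the roots of a factor $Q-c_i$, counted with multiplicity, a \emph{packet}. Since $b\geq2$, all packets have the same sum. Moreover $e-2>n-b\geq n/2$, so $e\geq8$. Set $d=r+e$ and write
$$y^rR_e(y)=\sum_{k=2}^ea_ky^{d-k},\qquad a_k=\frac{2}{k(k-1)}\binom{e-2}{k-2},$$
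with $a_k=0$ for $k>e$.

\begin{claim*}
Let $\ell$ be an odd prime dividing $e(e-1)$. Then $b$ divides $\ell-2$. If $\ell\mid e$, then $r=0$, and if $\ell\mid e-1$, then $2r=\ell+1$.
\end{claim*}

\begin{proof}[Proof of the Claim]
Fix an embedding of $\overline\Q$ in $\overline\Q_\ell$, with valuation $v$ such that $v(\ell)=1$. The formula for $a_k$ gives
$$v(a_k)\geq0\ \text{ for }k<\ell,\qquad v(a_\ell)=-1,\qquad v(a_k)\geq-\lfloor\log_\ell k\rfloor\ \text{ for all }k.$$
The middle equality holds because none of $e-2,\ldots,e-\ell+1$ is divisible by $\ell$. By the Newton polygon, exactly $\ell-2$ roots have valuation $-1/(\ell-2)$, and we call them \emph{large}. The other $N=d-\ell$ roots have valuation at least $-1/(\ell^2-\ell)$. Divide all roots by a fixed large root and pass to the residue field. The factorization becomes
\begin{equation}\label{eq:reduction}
y^N(y^{\ell-2}-1)=\prod_{i=1}^m(\bar Q-\bar c_i),
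\end{equation}
where any two factors on the right are equal or coprime.

Suppose that a packet contains both a large root and a root that is not large. Its factor in (\ref{eq:reduction}) has a non-zero root, so it is not repeated. It is therefore the only factor vanishing at $0$, and $N<b$. Then $\ell-2=n-N>b(m-1)\geq\max(b,m)$. So $m$ is invertible in the residue field, and the coefficients of $y^{n-1},\ldots,y^{n-b+1}$ in (\ref{eq:reduction}) vanish. They agree with the same coefficients of $\bar Q^m$, whence $\bar Q=y^b$. But $y^b-\bar c_i$ cannot have both a zero and a non-zero root. We conclude that the large roots form a union of packets. Thus $b\mid \ell-2$, and in particular $\ell\geq5$.

Write $y^rR_e=AB$, where
$$A=\sum_iA_iy^{\ell-2-i},\qquad B=\sum_iB_iy^{N-i}$$
are monic and $A$ has the large roots. Both polynomials have coefficients in $\Q_\ell$. By the valuations of their roots, $A_i\in\Z_\ell$ for $i<\ell-2$ and $B_i\in\Z_\ell$ for $i\leq\ell-1$. Hence $a_\ell\equiv A_{\ell-2}$ and $a_{\ell+1}\equiv A_{\ell-2}B_1$ modulo $\Z_\ell$. Since $v(a_\ell)=-1$, we get
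$$B_1\equiv\frac{a_{\ell+1}}{a_\ell}=\frac{e-\ell}{\ell+1}\equiv e\pmod\ell.$$
On the other hand, the roots of $B$ form a union of packets, and all packets have the same sum. So $nB_1=Na_3=N(e-2)/3$, and therefore
$$3(d-2)\,e\equiv d\,(e-2)\pmod\ell.$$
If $\ell\mid e$, this gives $\ell\mid d$, hence $\ell\mid r$. If $\ell\mid e-1$, it gives $2d\equiv3$, hence $\ell\mid 2r-1$. The Claim follows, because $0\leq r<b\leq\ell-2$.
\end{proof}

By the Claim, $e$ and $e-1$ cannot both have an odd prime factor. Two cases remain.

\smallskip\noindent\textbf{Case 1: $e$ is a power of $2$.}
Every prime factor of $e-1$ equals $\ell=2r-1$, so $e=\ell^s+1$ for some $s$. As $4\mid e$, the exponent $s$ is odd. Then $(\ell^s+1)/(\ell+1)$ is an odd divisor of $e$, so $s=1$ and $r=e/2$. Since $b>r$ and $b\mid e-3$, we have $b=e-3$. The inequality $n\geq2b$ now reads $3e/2-2\geq2e-6$. Thus $e\leq8$ and $n\leq10$, a contradiction.

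\smallskip\noindent\textbf{Case 2: $e-1$ is a power of $2$.}
Then $e$ is odd, so $r=0$ by the Claim, and $n=e-2$ is odd. Hence $b\geq3$ and $m\geq3$. All the binomial coefficients $\binom{e-2}{k-2}$ with $2\leq k\leq e$ are odd. For the $2$-adic valuation we find $v(a_3)=0$, $v(a_4)=-1$ and
$$v(a_k)\geq1-\lfloor\log_2k\rfloor>-(k-2)/2\quad\text{for }k>4.$$
So exactly two roots have the minimal valuation $-1/2$. Rescale and reduce as above. The product of the $\bar Q-\bar c_i$ then has exactly two non-zero roots, counted with multiplicity. Since $b\geq3$, every factor vanishes at $0$, so the $m$ factors are equal. Thus $m$ divides $2$, a contradiction.
\end{proof}

\section{Systems of blocks}\label{sec:blocks}
We refine the count of Section \ref{sec:trans}. When two blocks collide over a point that is not a flex, they collide as a whole. This forces the polynomials of the blocks to differ only in their constant terms, and Lemma \ref{lm:arith} then applies at any flex.

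\begin{prop}\label{prop:prim}
If $d\geq13$, the group $G$ is primitive.
\end{prop}

\begin{proof}
By Theorem \ref{thm:trans} the group is transitive. Suppose that it is imprimitive. Choose a system of $m\geq2$ blocks of size $b\geq2$, with $b$ maximal, so that $G$ acts primitively on the set of blocks. For a block $I$ put
$$f_I(y)=\prod_{i\in I}(y-\omega_i).$$
For each $k\geq0$, the condition $\deg(f_I-f_J)<k$ is a $G$-invariant equivalence relation on blocks. By primitivity, the integer $u=\deg(f_I-f_J)$ is the same for all $I\neq J$, and $0\leq u\leq b-1$. The leading coefficient $s_{IJ}$ of $f_I-f_J$ is unchanged by a common translation of the $\omega_i$, and it is a form of weight $b-u$. Set
$$\Theta_{IJ}=s_{IJ}^{-b}\prod_{i\in I,\ j\in J}(\omega_i-\omega_j),\qquad\Theta=\prod_{I\neq J}\Theta_{IJ},$$
where the last product runs over ordered pairs. Then $\Theta$ is an invariant form of weight $m(m-1)bu=n(m-1)u$. At each $P\in D$ we compute with the functions $w_i$ of Lemma \ref{lm:local}.

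\smallskip\noindent\textbf{Step 1: if $e_p=2$, then $v_p(\Theta)\leq0$.}
All the $w_i$ are regular, so $v_P(s_{IJ})\geq0$. If no cluster meets both $I$ and $J$, this already gives $v_P(\Theta_{IJ})\leq0$. Otherwise $I$ and $J$ lie in the same orbit of $\gamma_P$ on blocks, say of length $M$. The coefficients of $f_I$ are fixed by $\gamma_P^M$, so they are power series in $t^{1/M}$, and those of $f_J$ are conjugate to them. Hence $v_P(s_{IJ})\geq1/M$. A cluster $c$ meeting $I$ has $|c|/M$ elements in each of $I$ and $J$, and the numbers $|c|/M$ add up to $b$. Therefore
$$\sum_{i\in I,\ j\in J}v_P(\omega_i-\omega_j)=\sum_{c\cap I\neq\emptyset}\frac{|c|}{M^2}=\frac bM\leq b\,v_P(s_{IJ}),$$
and again $v_P(\Theta_{IJ})\leq0$.

\smallskip\noindent\textbf{Step 2: the contribution of a flex.}
Let $e=e_p\geq3$, and let $k_I$ be the number of polar indices in $I$. The coefficients of $f_I$ have valuation at least $-k_I$, so $v_P(s_{IJ}^{-b})\leq b\max(k_I,k_J)$. At least $b\max(k_I,k_J)$ pairs in $I\times J$ contain a polar index, and each of them contributes $-1$. Hence
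$$v_P(\Theta_{IJ})\leq(e-1)\sum_c\frac{|c\cap I|\,|c\cap J|}{|c|}.$$
We sum over $I\neq J$ and use $\sum_I|c\cap I|^2\geq|c|^2/m$ and $\sum_c|c|=d-e$. This gives
\begin{equation}\label{eq:flex}
v_p(\Theta)\leq\frac{m-1}{m}\,(e-1)(d-e),
\end{equation}
and equality is possible only if $m$ divides $d-e$.

Set $r_p=d-e_p$, so that $e_p-2=n-r_p$, and consider the function
$$\psi(r)=r\Bigl(1+\frac1{n-r}\Bigr),$$
which is strictly increasing on $[0,n-1]$. At a flex we have $(e_p-1)(d-e_p)=(e_p-2)\,\psi(r_p)$. Combining (\ref{eq:degree}), Step 1, (\ref{eq:flex}) and $\sum(e_p-2)=3dn$, we obtain
\begin{equation}\label{eq:key}
mu\,(n-1)\leq3\max_{p\text{ flex}}\psi(r_p).
\end{equation}

\smallskip\noindent\textbf{Step 3: $u\leq b-2$.}
Since $\psi(n-1)=2(n-1)$, we have $mu\leq6$. Equality would require $r_p=n-1$ and equality in (\ref{eq:flex}) at every flex. This is impossible, because $m$ divides $n$ and hence does not divide $n-1$. So $mu\leq5$. If $u=b-1$, then $n=mb\leq2mu\leq10$, whereas $n\geq11$.

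\smallskip\noindent\textbf{Step 4: $u=0$.}
Let $P$ lie over a flex $p$, and write $e=e_p$ and $r=r_p$. Let $\bar f_I\in\C[y]$ be the value at $P$ of $\prod_{i\in I}(y-tw_i)$. By Lemma \ref{lm:local} (1),
\begin{equation}\label{eq:limit}
\prod_I\bar f_I=y^rR_e(y),\qquad\deg(\bar f_I-\bar f_J)\leq u,
\end{equation}
and $\bar f_I$ vanishes at $0$ to order $b-k_I$. By Step 3 the roots of each $\bar f_I$ have the same sum, namely $-(e-2)/(3m)\neq0$. So $k_I\geq1$ for every block. The roots of $R_e$ are simple, so the $\bar f_I$ are distinct. It then follows from (\ref{eq:limit}) that at most one of them is divisible by $y^{u+1}$. Thus every flex satisfies
\begin{equation}\label{eq:r}
r_p=\sum_I(b-k_I)\leq(m-1)u+b-1\leq n-3.
\end{equation}

Suppose $u\geq1$. By (\ref{eq:key}) we have $mu(n-1)\leq3\psi(n-3)=4(n-3)$. Hence $u=1$ and $m\in\{2,3\}$, and $b\geq3$ by Step 3. Now (\ref{eq:r}) gives $r_p\leq m+b-2\leq n/2$. Using (\ref{eq:key}) once more, we find $2(n-1)\leq3\psi(n/2)=3(n/2+1)$, that is, $n\leq10$. This contradiction shows that $u=0$.

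\smallskip
Finally, take any flex. Since $u=0$, the polynomials $\bar f_I$ differ by constants, and $r<b$ by (\ref{eq:r}). The factorization (\ref{eq:limit}) is then excluded by Lemma \ref{lm:arith}.
\end{proof}

\section{Application: uniform position for $d\geq13$}\label{sec:main}
It remains to find a non-trivial element of $G$ with small support. We follow the idea of Hirzebruch \cite{Hi}, who deduced from the Miyaoka--Yau inequality that line arrangements have singular points of small multiplicity. We use the following form of the inequality, due to Langer.

\begin{fact}\label{fact:langer}
Let $Z\subset\PP^2$ be a reduced curve of degree $\delta$, and let $0<\alpha\leq1$ be a rational number such that $(\PP^2,\alpha Z)$ is log canonical and $\alpha\delta\geq3$. Then
$$\sum_{z\in\operatorname{Sing}Z}\Bigl(3\alpha(\mu_z+\nu_z-1)-\frac34\alpha^2\nu_z^2\Bigr)\leq(3\alpha-\alpha^2)\delta^2-3\alpha\delta,$$
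where $\mu_z$ and $\nu_z$ are the Milnor number and the multiplicity of $Z$ at $z$.
\end{fact}

This is the inequality $(K_{\PP^2}+\alpha Z)^2\leq3e_{\mathrm{orb}}(\PP^2,\alpha Z)$ of \cite[Theorem 0.1 and Section 11.1]{La}, combined with the upper bound $(1-\alpha\nu_z/2)^2$ for the local orbifold Euler numbers proved in the same paper.

\begin{lm}\label{lm:small}
If $d\geq9$, there is a line that is tangent to $C$ at exactly two, three or four points, none of which is a flex. Hence $G$ contains a product of one, two or three disjoint transpositions.
\end{lm}

\begin{proof}
We apply Fact \ref{fact:langer} to $Z=C^\ast$ with $\alpha=1/(d-1)$. We have $\alpha\delta=d\geq3$, and the pair is log canonical because $\alpha\nu_L\leq1$ for every $L$. In what follows, sums run over the singular points of $C^\ast$. By Proposition \ref{prop:plucker} (4) the inequality becomes
\begin{equation}\label{eq:langer}
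\frac34\sum\nu_L^2\geq\delta^2-\frac{3d}{\alpha}=\delta(\delta-3).
\end{equation}
Suppose that there is no line as in the statement. Then every singular point with $\nu_L\leq4$ is a flex tangent, so there are at most $3dn<3\delta$ such points. The quantity
$$\nu^2-\frac54\nu(\nu-1)=\frac{\nu(5-\nu)}4$$
is at most $3/2$ for integers $\nu\leq4$, and it is non-positive for $\nu\geq5$. By Proposition \ref{prop:plucker} (3) we get
$$\sum\nu_L^2<\frac54\,\delta(\delta-3)+\frac92\,\delta.$$
Together with (\ref{eq:langer}) this gives $\delta-3<54$, which is false since $\delta\geq72$.

The last statement follows from Lemma \ref{lm:local} (3), applied at one of the points of tangency of the line.
\end{proof}

\begin{fact}\label{fact:group}
A primitive subgroup of $S_n$, with $n\geq11$, that has a non-trivial element moving at most six points contains $A_n$.
\end{fact}

For $n\geq17$ this follows from \cite[Corollary 3]{LS}: in a primitive group not containing $A_n$, every non-trivial element moves at least $2(\sqrt n-1)$ points. For $11\leq n\leq16$ it can be read off the table of primitive groups in \cite{Si}. Those not containing $A_n$ are subgroups of $AGL_1(11)$, $M_{11}$, $PGL_2(11)$, $M_{12}$, $AGL_1(13)$, $PGL_3(3)$, $PGL_2(13)$, $PGL_4(2)$ or $AGL_4(2)$ in their natural actions, and in these groups every non-trivial element moves at least eight points.

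\begin{thm}\label{thm:main}
For every smooth complex plane curve of degree $d\geq13$, the monodromy group of the residual points of the general tangent line is $S_{d-2}$ or $A_{d-2}$.
\end{thm}

\begin{proof}
The group is primitive by Proposition \ref{prop:prim}. By Lemma \ref{lm:small} it has a non-trivial element moving at most six points. We conclude by Fact \ref{fact:group}.
\end{proof}

\begin{cor}[Uniform Position Property for tangent lines]\label{cor:upp}
Let $C$ be a smooth complex plane curve of degree $d\geq13$.
\begin{enumerate}
\item For each $1\leq k\leq d-2$, the pairs $(p,E)$, with $p$ general and $E$ a set of $k$ residual points of $T_p$, form an irreducible curve. In particular, given a linear system on $C$, for general $p$ all these sets $E$ impose the same number of conditions on it.
\item For very general $p$, the classes of $q_1-q_n,\ldots,q_{n-1}-q_n$ in the Jacobian of $C$ are linearly independent over $\Z$.
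\end{enumerate}
\end{cor}

\begin{proof}
(1) The group $A_n$ is transitive on the subsets of size $k$. The number of conditions is constant on a dense open subset of an irreducible curve.

(2) Each of the countably many relations $\sum\lambda_iq_i\sim0$, with $\lambda_i\in\Z$ and $\sum\lambda_i=0$, holds either on all of $D$ or at finitely many points. Those that hold on all of $D$ span a $G$-invariant subspace of $\{\lambda\in\Q^n\mid\sum\lambda_i=0\}$. This representation is irreducible by Theorem \ref{thm:main}. So, if the subspace were non-zero, the class of $q_1-q_2$ would be a constant torsion point $\tau$, with $\tau\neq0$ because $C$ is not rational. The map $q_1$ is not constant, since the tangent lines of $C$ are not concurrent. Translation by $\tau$ would then induce a non-trivial automorphism of $C$ acting trivially on $H^0(K_C)$. This is impossible, because $K_C$ is very ample.
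\end{proof}

\begin{rmk}
By Lemma \ref{lm:local} (3), in Theorem \ref{thm:main} one has $G=S_{d-2}$ as soon as some line is tangent to $C$ at exactly $2k$ points, with $k\geq1$, none of which is a flex. A single ordinary bitangent is enough. We do not know whether every smooth plane curve of degree at least four has one.
\end{rmk}

\end{document}
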